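\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Adams operations and monomial characters]{Adams operations and monomial characters of Kazhdan-Lusztig elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a linear map $\Z[\Sy_{km}]\to\Z[\Sy_m]$ which is adjoint to the $k$-th Adams operation on symmetric functions and sends every Kazhdan-Lusztig basis element to a nonnegative combination of Kazhdan-Lusztig basis elements. It follows that Haiman's conjecture on monomial characters at $q=1$ holds for the partition $k\lambda$ whenever it holds for $\lambda$.

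This proves the conjecture at $q=1$, for all permutations, for every multiple of a hook, of a two-column shape, or of a partition of size at most $10$. We do not settle the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, let $\phi^\lambda$ be the virtual character of $\Sy_n$ whose Frobenius characteristic is the monomial symmetric function $m_\lambda$, and let $\phi_q^\lambda$ be the corresponding trace of the Hecke algebra. Haiman \cite[Conjecture 2.1]{Hai93} conjectured that the value of $\phi^\lambda_q$ at each Kazhdan-Lusztig element $\sum_{\sigma}P_{\sigma,w}(q)T_\sigma$ is a polynomial with nonnegative and unimodal coefficients. At $q=1$, this says that
\begin{align}\label{Eqn_H}
	\phi^\lambda(C_w)\geq0\quad\mbox{for all }w\in\Sy_n,\qquad C_w\coloneqq\sum_{\sigma\leq w}P_{\sigma,w}(1)\,\sigma.\tag{$\mathrm{H}_\lambda$}
\end{align}
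Equivalently, the monomial immanant of shape $\lambda$ is a nonnegative combination of the Kazhdan-Lusztig immanants of Rhoades-Skandera \cite{RS06}. By \cite{Hai93,RS06}, this implies the conjectures of Stembridge \cite{Ste92} that this immanant is nonnegative on totally nonnegative matrices and Schur positive on Jacobi-Trudi matrices.

When the Schubert variety of $w$ is smooth, these values are the $e$-expansion coefficients of a chromatic quasisymmetric function \cite{CHSS16}. Their positivity was proved at $q=1$ by Hikita \cite{Hik24} and coefficientwise in \cite{OAI26}. Much less is known for arbitrary $w$. McNulty proved the conjecture for hooks, first at $q=1$ \cite{McN26a} and then in full \cite{McN26c}, and verified it by computer for $n\leq10$ \cite{McN26b}. The statement (\ref{Eqn_H}) is also known for two-column shapes by means of the Temperley-Lieb algebra (see \cite{CSS11}), and for rectangles by a formula of Stembridge \cite{Ste92} combined with \cite{RS06}. To our knowledge, these are all the shapes treated in the literature, even at $q=1$.

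In this paper, we show that the set of partitions satisfying (\ref{Eqn_H}) is stable under the dilation $\lambda\mapsto k\lambda=(k\lambda_1,k\lambda_2,\ldots)$. For a homogeneous symmetric function $f$ of degree $n$, let $\chi_f$ be the class function of $\Sy_n$ with Frobenius characteristic $f$. We call $f$ \textit{KL-positive} if $\chi_f(C_w)\geq0$ for all $w\in\Sy_n$. Let
\begin{align*}
	(\psi_kf)(x_1,x_2,\ldots)\coloneqq f(x_1^k,x_2^k,\ldots)
\end{align*}
be the $k$-th Adams operation. It does not preserve Schur positivity, since $\psi_2s_{(1)}=s_{(2)}-s_{(1,1)}$. Our first main result is that it does preserve KL-positivity.

\begin{main}\label{Main_A}
For any $k,m\geq1$, there is a linear map $\Phi_k:\Z[\Sy_{km}]\to\Z[\Sy_m]$ with the following properties.
\begin{enumerate}
	\item We have $\chi_{\psi_kf}=\chi_f\circ\Phi_k$ for any homogeneous symmetric function $f$ of degree $m$.
	\item For any $w\in\Sy_{km}$, we have
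	\begin{align*}
		\Phi_k(C_w)\in\sum_{v\in\Sy_m}\Z_{\geq0}\,C_v.
	\end{align*}
\end{enumerate}
In particular, if $f$ is KL-positive, then so is $\psi_kf$.
\end{main}

The map $\Phi_k$ cuts a permutation into $k$ patterns and multiplies them in $\Sy_m$. For $f=e_m$, the first assertion is Stembridge's formula for rectangles mentioned above, and our construction is an extension of his. The positivity of the cutting step is a theorem of Billey-Braden \cite{BB03}. It was applied to Haiman's conjecture by McNulty \cite{McN26a}, who also deduced that KL-positive functions are closed under multiplication. Here we keep the patterns as elements of the group ring, and evaluate a character only after multiplying them.

Since $\psi_km_\lambda=m_{k\lambda}$, each known case of (\ref{Eqn_H}) produces infinitely many others.

\begin{main}\label{Main_B}
If (\ref{Eqn_H}) holds for $\lambda$, then it holds for $k\lambda$ for every $k\geq1$. In particular, it holds for the following partitions, where $k\geq1$ and $a,b\geq0$ are arbitrary:
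\begin{enumerate}
	\item $((a+1)k,k^b)$,
	\item $((2k)^a,k^b)$,
	\item any partition $\lambda$ with $|\lambda|\leq10\gcd(\lambda_1,\lambda_2,\ldots)$.
\end{enumerate}
\end{main}

For example, the shapes $(8,2,2)$, $(6,3,3)$, $(4,4,2,2)$, and $(6,4,2)$ of size $12$ are covered by Theorem~\ref{Main_B} but by none of the results recalled above. The first case uses the hook theorem of \cite{McN26a}, and the third case uses the computation in \cite{McN26b}.

If the increasing subsequences of $w$ are short, then we can also translate the shape.

\begin{main}\label{Main_C}
Let $\lambda$ be a partition with at most $N$ parts satisfying (\ref{Eqn_H}). For $k\geq1$ and $c\geq0$, set $\mu=(k\lambda_1+c,\ldots,k\lambda_N+c)$. Then $\phi^\mu(C_w)\geq0$ for any $w\in\Sy_{|\mu|}$ with no increasing subsequence of length $N+1$.
\end{main}

These results fall short of Haiman's conjecture in two respects. Theorem~\ref{Main_B} reduces (\ref{Eqn_H}) to partitions whose parts have no common factor, but it gives nothing new for those. Moreover, we work only at $q=1$, and we prove neither coefficientwise positivity nor unimodality for the new shapes.

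\section{Preliminaries}

\subsection{Notations}

We set $[n]\coloneqq\{1,\ldots,n\}$ and compose permutations from right to left. The cycle type of $\sigma$ is denoted by $\type(\sigma)$, and the number of parts of a partition $\nu$ by $l(\nu)$.

We follow \cite{Mac95} for symmetric functions. Let $\Lambda^n$ be the space of homogeneous symmetric functions of degree $n$ over $\Q$, with the inner product $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\nu$. For $f\in\Lambda^n$ and $\sigma\in\Sy_n$, we have
\begin{align*}
	\chi_f(\sigma)=\langle f,p_{\type(\sigma)}\rangle,
\end{align*}
and we extend $\chi_f$ linearly to $\Z[\Sy_n]$. Thus $\chi_{e_n}=\sgn$ and $\chi_{m_\lambda}=\phi^\lambda$. Since the bases $\{m_\lambda\}$ and $\{h_\lambda\}$ are dual, we have $p_{\type(\sigma)}=\sum_\lambda\phi^\lambda(\sigma)h_\lambda$. Applying the involution $\omega$, we obtain
\begin{align}\label{Eqn_gen}
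	\sgn(\sigma)\,p_{\type(\sigma)}=\sum_{\lambda\vdash n}\phi^\lambda(\sigma)\,e_\lambda.
\end{align}

\subsection{Kazhdan-Lusztig elements}

Let $P_{\sigma,w}(q)$ be the Kazhdan-Lusztig polynomials \cite{KL79}. The elements $C_w$ form a basis of $\Z[\Sy_n]$, and we write
\begin{align*}
	\K_n\coloneqq\sum_{w\in\Sy_n}\Z_{\geq0}\,C_w.
\end{align*}
A function $f\in\Lambda^n$ is KL-positive if and only if $\chi_f$ is nonnegative on $\K_n$.

\begin{thm}[\cite{Spr82}, see also \cite{EW14}]\label{Thm_mult}
For any $u,v\in\Sy_n$, we have $C_uC_v\in\K_n$.
\end{thm}

\begin{thm}[Haiman {\cite[Proposition 4.1]{Hai93}}]\label{Thm_rows}
If $w\in\Sy_n$ has no increasing subsequence of length $N+1$, then $\chi_{s_\nu}(C_w)=0$ for any $\nu\vdash n$ with $l(\nu)>N$.
\end{thm}

\begin{thm}[McNulty \cite{McN26a,McN26b}]\label{Thm_McN}
The statement (\ref{Eqn_H}) holds if $\lambda$ is a hook or if $|\lambda|\leq10$.
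\end{thm}

\subsection{Patterns}

For a subset $I\subset[n]$ with $m$ elements, let $\iota_I:[m]\to I$ be the increasing bijection. If $\sigma\in\Sy_n$ satisfies $\sigma(I)=J$, then we call
\begin{align*}
	\sigma_{J,I}\coloneqq\iota_J^{-1}\circ\sigma\circ\iota_I\in\Sy_m
\end{align*}
the pattern of $\sigma$ on $I$.

\begin{dfn}
Let $\mathbf{I}=(I_1,\ldots,I_r)$ and $\mathbf{J}=(J_1,\ldots,J_r)$ be ordered set partitions of $[n]$ with $|I_j|=|J_j|=n_j$. We define a linear map
\begin{align*}
	\res_{\mathbf{J},\mathbf{I}}:\Z[\Sy_n]\to\Z[\Sy_{n_1}]\otimes\cdots\otimes\Z[\Sy_{n_r}]
\end{align*}
by
\begin{align*}
	\res_{\mathbf{J},\mathbf{I}}(\sigma)\coloneqq\begin{cases}
		\sigma_{J_1,I_1}\otimes\cdots\otimes\sigma_{J_r,I_r}&\mbox{ if }\sigma(I_j)=J_j\mbox{ for all }j,\\
		0&\mbox{ otherwise.}
	\end{cases}
\end{align*}
\end{dfn}

\begin{thm}[Billey-Braden \cite{BB03}, Grojnowski-Haiman \cite{GH07}]\label{Thm_pattern}
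For any $w\in\Sy_n$, the element $\res_{\mathbf{J},\mathbf{I}}(C_w)$ is a linear combination of the elements $C_{v_1}\otimes\cdots\otimes C_{v_r}$ with coefficients in $\Z_{\geq0}$.
\end{thm}

\begin{remark}
Let us match this with the statements in the references. The permutations with $\sigma(I_j)=J_j$ for all $j$ form a coset of the stabilizer of $\mathbf{J}$, and Theorem~\ref{Thm_pattern} is \cite[equation (2)]{BB03} for this coset.

Alternatively, let $W'=\Sy_{n_1}\times\cdots\times\Sy_{n_r}$, and let $x$ and $y$ be the permutations that map the $j$-th block of $W'$ increasingly onto $I_j$ and $J_j$ respectively. They are minimal in $xW'$ and $yW'$, and $y\cdot\res_{\mathbf{J},\mathbf{I}}(C_w)$ is the part of $C_wx$ supported on $yW'$. By \cite[Corollary 3.9]{GH07} at $q=1$, this part is a nonnegative combination of the elements $yC_v$ with $v\in W'$. Finally, $C_v$ is the tensor product of the Kazhdan-Lusztig elements of the components of $v$.
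\end{remark}

The following consequence is known \cite{McN26a,McN26c}.

\begin{corollary}\label{Cor_product}
If $f\in\Lambda^a$ and $g\in\Lambda^b$ are KL-positive, then so is $fg$.
\end{corollary}

\begin{proof}
The formula for induced characters reads
\begin{align*}
	\chi_{fg}=\sum_{\mathbf{I}}(\chi_f\otimes\chi_g)\circ\res_{\mathbf{I},\mathbf{I}},
\end{align*}
where $\mathbf{I}=(I_1,I_2)$ runs over the ordered set partitions of $[a+b]$ with $|I_1|=a$. Each summand is nonnegative at $C_w$ by Theorem~\ref{Thm_pattern}.
\end{proof}

\section{Contraction maps}

In this section, we fix $k,m\geq1$, set $n=km$, and study the map $\Phi_k$.

\subsection{The map $\Phi_k$}

Let $\mathbb{L}$ be the set of ordered set partitions $\mathbf{I}=(I_1,\ldots,I_k)$ of $[n]$ into $k$ blocks of size $m$. We read the indices modulo $k$ and write
\begin{align*}
	\mathbf{I}^+\coloneqq(I_2,\ldots,I_k,I_1).
\end{align*}
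We say that $\sigma\in\Sy_n$ \textit{rotates} $\mathbf{I}$ if $\sigma(I_j)=I_{j+1}$ for all $j$.

\begin{dfn}\label{Def_Phi}
Let $\mathsf{m}:\Z[\Sy_m]^{\otimes k}\to\Z[\Sy_m]$ be the linear map given by $\mathsf{m}(a_1\otimes\cdots\otimes a_k)=a_k\cdots a_1$. We define the \textit{contraction map} by
\begin{align*}
	\Phi_k\coloneqq\sum_{\mathbf{I}\in\mathbb{L}}\mathsf{m}\circ\res_{\mathbf{I}^+,\mathbf{I}}:\Z[\Sy_n]\to\Z[\Sy_m].
\end{align*}
\end{dfn}

If $\sigma$ rotates $\mathbf{I}$, then the intermediate maps $\iota_{I_j}$ cancel in the product of the patterns:
\begin{align*}
	\sigma_{I_1,I_k}\,\sigma_{I_k,I_{k-1}}\cdots\sigma_{I_2,I_1}=\iota_{I_1}^{-1}\circ\sigma^k\circ\iota_{I_1}.
\end{align*}
Therefore, we have
\begin{align}\label{Eqn_Phi}
	\Phi_k(\sigma)=\sum_{\substack{\mathbf{I}\in\mathbb{L}\\ \sigma\text{ rotates }\mathbf{I}}}(\sigma^k)_{I_1,I_1}.
\end{align}

\subsection{Adjointness}

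We first determine the terms in (\ref{Eqn_Phi}).

\begin{lemma}\label{Lem_count}
Let $\sigma\in\Sy_n$.
\begin{enumerate}
	\item If the length of some cycle of $\sigma$ is not divisible by $k$, then $\sigma$ rotates no element of $\mathbb{L}$.
	\item If $\type(\sigma)=k\nu$ with $\nu\vdash m$, then $\sigma$ rotates exactly $k^{l(\nu)}$ elements $\mathbf{I}\in\mathbb{L}$. For each of them, $(\sigma^k)_{I_1,I_1}$ has cycle type $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the maps $d:[n]\to\Z/k\Z$ satisfying $d(\sigma(i))=d(i)+1$ for all $i$. For such a map, $\sigma$ sends each fiber bijectively onto the next one, and hence every fiber has $m$ elements. By setting $I_j=d^{-1}(j)$, these maps correspond bijectively to the elements of $\mathbb{L}$ rotated by $\sigma$.

The condition on $d$ can be solved separately on each cycle of $\sigma$. On a cycle of length $r$, a solution is determined by its value at one point. There are $k$ solutions if $k$ divides $r$, and none otherwise. This proves the first assertion and the count in the second.

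A cycle of length $k\nu_i$ meets $I_1$ in every $k$-th point, and these $\nu_i$ points form a single cycle of $\sigma^k$. Hence the restriction of $\sigma^k$ to $I_1$ has cycle type $\nu$.
\end{proof}

\begin{prop}\label{Prop_adjoint}
For any $f\in\Lambda^m$, we have $\chi_{\psi_kf}=\chi_f\circ\Phi_k$.
\end{prop}

\begin{proof}
By linearity, it is enough to compare the values at $\sigma\in\Sy_n$ when $f=p_\nu$ with $\nu\vdash m$. Since $\psi_kp_\nu=p_{k\nu}$, the left side is $z_{k\nu}$ if $\type(\sigma)=k\nu$ and is zero otherwise. By (\ref{Eqn_Phi}) and Lemma~\ref{Lem_count}, the right side is $k^{l(\nu)}z_\nu$ if $\type(\sigma)=k\nu$ and is zero otherwise. If $\nu$ has $a_i$ parts equal to $i$, then
\begin{align*}
	z_{k\nu}=\prod_i(ki)^{a_i}a_i!=k^{l(\nu)}z_\nu,
\end{align*}
so the two sides agree.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{Prop_positive}
We have $\Phi_k(\K_n)\subset\K_m$.
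\end{prop}

\begin{proof}
Fix $w\in\Sy_n$ and $\mathbf{I}\in\mathbb{L}$. By Theorem~\ref{Thm_pattern}, we can write
\begin{align*}
	\res_{\mathbf{I}^+,\mathbf{I}}(C_w)=\sum_{v_1,\ldots,v_k\in\Sy_m}a_{v_1,\ldots,v_k}\,C_{v_1}\otimes\cdots\otimes C_{v_k}
\end{align*}
with $a_{v_1,\ldots,v_k}\in\Z_{\geq0}$. Its image under $\mathsf{m}$ is $\sum a_{v_1,\ldots,v_k}C_{v_k}\cdots C_{v_1}$, which lies in $\K_m$ by Theorem~\ref{Thm_mult}. Summing over $\mathbf{I}$, we obtain $\Phi_k(C_w)\in\K_m$.
\end{proof}

\begin{exa}
Let $k=m=2$ and $w=3412$. The permutations below $w$ whose cycles all have even length are $2143$ and $3412$, of type $(2,2)$, and $2413$ and $3142$, of type $(4)$. Each of them has $P_{\sigma,w}=1$. Writing $\Sy_2=\{e,s\}$, we obtain
\begin{align*}
	\Phi_2(C_{3412})=8e+4s=4C_e+4C_s.
\end{align*}
Hence $\phi^{(2,2)}(C_{3412})=\phi^{(1,1)}(8e+4s)=4$ and $\phi^{(4)}(C_{3412})=\phi^{(2)}(8e+4s)=8$.
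\end{exa}

\begin{remark}
If we regard $f$ as a function of a matrix $A$ through its eigenvalues, then $\psi_kf$ is the function $f(A^k)$. From this point of view, Proposition~\ref{Prop_adjoint} is the part of the Cauchy-Binet type expansion of $f(A^k)$ which is linear in each row of $A$.
\end{remark}

\section{Two-column shapes}

In this section, we include a proof of the two-column case of (\ref{Eqn_H}) for completeness. The result is not new (see \cite{CSS11,RS06}).

Let $\mathrm{TL}_n$ be the Temperley-Lieb algebra over $\Q$ with generators $U_1,\ldots,U_{n-1}$ and relations $U_i^2=2U_i$, $U_iU_{i\pm1}U_i=U_i$, and $U_iU_j=U_jU_i$ for $|i-j|>1$. It has a basis consisting of the noncrossing diagrams with $n$ upper and $n$ lower points. Diagrams are multiplied by stacking, with a factor $2$ for each closed loop. We have an algebra homomorphism $\theta:\Q[\Sy_n]\to\mathrm{TL}_n$ given by $\theta(s_i)=U_i-1$.

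\begin{thm}[Fan-Green \cite{FG97}]\label{Thm_FG}
The element $\theta(C_w)$ is a single diagram if $w$ avoids the pattern $321$, and is zero otherwise.
\end{thm}

The algebra $\mathrm{TL}_n$ acts on $(\Q^2)^{\otimes n}$ so that $\theta(\sigma)$ is $\sgn(\sigma)$ times the permutation of the tensor factors. For $D\in\mathrm{TL}_n$, we set
\begin{align*}
	\tau(D)\coloneqq\tr\left(D\cdot\mathrm{diag}(x_1,x_2)^{\otimes n}\right).
\end{align*}
Since the two factors commute, we have $\tau(DD')=\tau(D'D)$. In the rest of this section, symmetric functions are evaluated at the two variables $x_1,x_2$.

\begin{lemma}\label{Lem_TL}
For any diagram $D$, the polynomial $\tau(D)$ is a positive multiple of $e_2^je_1^{n-2j}$ for some $j$.
\end{lemma}

\begin{proof}
We use descending induction on the number $r$ of arcs of $D$ joining two upper points. Set $E_r\coloneqq U_1U_3\cdots U_{2r-1}$. Since $U_i$ acts as twice the projection onto $\bigwedge^2\Q^2$, we have $\tau(E_r)=(2e_2)^re_1^{n-2r}$.

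Let $A$ be the diagram with the upper arcs of $D$ and the lower arcs of $E_r$, and let $B$ be the diagram with the upper arcs of $E_r$ and the lower arcs of $D$. Then $AB=2^rD$, and hence $2^r\tau(D)=\tau(BA)$. The product $BA$ is a power of $2$ times a diagram $D'$ containing all the upper and lower arcs of $E_r$. Either $D'=E_r$, or $D'$ has more than $r$ upper arcs and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{Prop_twocol}
The statement (\ref{Eqn_H}) holds for $\lambda=(2^a,1^b)$.
\end{prop}

\begin{proof}
We have $\tau(\theta(\sigma))=\sgn(\sigma)p_{\type(\sigma)}$, and $e_r=0$ for $r\geq3$. Hence (\ref{Eqn_gen}) gives
\begin{align*}
	\tau(\theta(C_w))=\sum_{2a+b=n}\phi^{(2^a,1^b)}(C_w)\,e_2^ae_1^b.
\end{align*}
Since $e_1$ and $e_2$ are algebraically independent, the result follows from Theorem~\ref{Thm_FG} and Lemma~\ref{Lem_TL}.
\end{proof}

\section{Main theorems}

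\subsection{Proof of Theorem~\ref{Main_A}}

The first assertion is Proposition~\ref{Prop_adjoint} and the second is Proposition~\ref{Prop_positive}. If $f\in\Lambda^m$ is KL-positive, then they give
\begin{align*}
	\chi_{\psi_kf}(C_w)=\chi_f(\Phi_k(C_w))\geq0
\end{align*}
for any $w\in\Sy_{km}$. Thus $\psi_kf$ is KL-positive.\qed

\subsection{Proof of Theorem~\ref{Main_B}}

The statement (\ref{Eqn_H}) says that $m_\lambda$ is KL-positive. Since $\psi_km_\lambda=m_{k\lambda}$, the first claim follows from Theorem~\ref{Main_A}.

The partition in (1) is $k$ times the hook $(a+1,1^b)$, and a partition in (3) is a multiple of a partition of size at most $10$. These two cases follow from Theorem~\ref{Thm_McN}. The partition in (2) is $k$ times $(2^a,1^b)$, so this case follows from Proposition~\ref{Prop_twocol}.\qed

\subsection{Proof of Theorem~\ref{Main_C}}

The function $e_N=m_{(1^N)}$ is KL-positive by Proposition~\ref{Prop_twocol}, and $m_{k\lambda}$ is KL-positive by Theorem~\ref{Main_B}. By Corollary~\ref{Cor_product}, so is $g\coloneqq e_N^c\,m_{k\lambda}$.

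In $N$ variables, we have $g=(x_1\cdots x_N)^cm_{k\lambda}=m_\mu$. Hence $g-m_\mu$ is a linear combination of Schur functions $s_\nu$ with $l(\nu)>N$. By Theorem~\ref{Thm_rows}, we conclude that
\begin{align*}
	\phi^\mu(C_w)=\chi_g(C_w)\geq0
\end{align*}
for any $w$ with no increasing subsequence of length $N+1$.\qed

\end{document}
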